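\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\G{\mathcal{G}}
\def\pie{\pi_1^{\text{\'et}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title[One singular fiber and an infinite fundamental group]{A proper arithmetic surface with one singular fiber and an infinite étale fundamental group}
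\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a proper regular arithmetic surface over $\Spec\Z$, with a section, which is smooth over $\Z[1/2]$ and whose étale fundamental group has an infinite pro-$2$ quotient. By the theorem of Fontaine and Abrashkin, one singular fiber is the minimum possible. The same holds with $2$ replaced by any prime other than $3$ and $7$. More generally, every pointed curve of positive genus over $\Q$ that degenerates totally at $p$ has a cover, with no new bad prime, whose regular proper model carries an infinite étale pro-$p$ tower.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem}
An arithmetic surface is a separated flat $\Z$-scheme of finite type and of relative dimension $1$. We omit base points from the notation.

\begin{theorem}\label{main}
Let $p$ be a prime different from $3$ and $7$. There is a proper, regular, integral arithmetic surface $X\to\Spec\Z$ with a section such that
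\begin{enumerate}
\item $X$ is smooth over $\Z[1/p]$;
\item $\pie(X)$ has an infinite pro-$p$ quotient.
\end{enumerate}
\end{theorem}

The number of singular fibers is optimal. Indeed, there is no nonzero abelian scheme over $\Z$ \cite{Fon,Abr}. Hence a smooth proper connected curve over $\Z$ with a section is $\mathbb P^1_\Z$, which is simply connected.

We deduce Theorem \ref{main} from a general criterion. Call a curve \emph{totally degenerate at $p$} if, over some finite extension of $\Q_p$, it has a semistable model whose special fiber has only rational components.

\begin{theorem}\label{criterion}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq1$ over $\Q$, totally degenerate at a prime $p$, and let $P\in C(\Q)$. There is a proper, regular, integral arithmetic surface $X$ with a section such that
\begin{enumerate}
\item $X_\Q$ is a cover of $C$ of $p$-power degree, étale outside $P$;
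\item $X$ is smooth above every prime $\ell\neq p$ of good reduction of $C$;
\item $\pie(X)$ has an infinite pro-$p$ quotient.
\end{enumerate}
\end{theorem}

We do not know whether Theorem \ref{main} holds for $p=3,7$. For these primes, Theorem \ref{criterion} applied to the elliptic curve $X_0(21)$ gives a surface smooth over $\Z[1/21]$. We give no explicit bound for the genus of $X_\Q$.

\subsection{Some context}
Bost and Charles \cite[\S9.3.4]{BC} asked whether a regular arithmetic surface over $\Z$ with a section can have an infinite fundamental group. Examples were found by Chenal \cite{Che} and by Keller and Pagano \cite{KP}. Both start from a hyperelliptic curve of genus $2^{256}-1$ with rational Weierstrass points, and allow bad reduction at the primes up to $9\cdot2^{256}$. They apply the Golod--Shafarevich inequality to Galois coinvariants of the geometric pro-$2$ fundamental group. Chenal's criterion needs the Galois action on $H^1(C_{\overline\Q},\F_2)$ to be trivial, and the genus to be large compared with the number of bad primes.

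Theorem \ref{criterion} needs neither hypothesis. We compare growth rates instead of counting generators. Let $\Pi$ be the geometric pro-$p$ fundamental group of $C\setminus\{P\}$. We show that the Galois image in $\Aut(\Pi)$ grows exponentially more slowly than $\Pi$, and that so do the local monodromy groups on the $p$-adic analytic curve. On a suitable open subgroup of $\Pi$, we can then kill the Galois action and make these local groups finite, while keeping an infinite quotient.

\subsection{Related results}
The strategy of applying Golod--Shafarevich theory to Galois coinvariants is that of \cite{Che,KP}. Such coinvariants were studied by Frey, Kani and Völklein \cite{FKV}, and Steklov \cite{Ste} shows that their open subgroups have finite abelianization. Making inertia finite by deep relations, and then passing to a cover, is the method of \cite[\S6]{Che}; for number fields, see \cite{HMR}. Our use of weights inherited by open subgroups follows Ershov and Jaikin-Zapirain \cite{EJ}. The derivations in Proposition \ref{boundary} are familiar from the Johnson homomorphisms \cite{Mor}, and Lemma \ref{projectives} is an analog of a theorem of Bryant and Kovács \cite{BK} on Lie powers. The Shimura curve used for $p=2$ was studied by Dembélé \cite{Dem}, who descended its Atkin--Lehner quotient to $\Q$.

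\subsection{Organization of the article}
Section 2 recalls filtrations on free pro-$p$ groups and bounds the growth of the Galois action. Section 3 gives a criterion for infinite coinvariants. Section 4 treats the local monodromy at $p$. We prove Theorem \ref{criterion} in Section 5, and in Section 6 we give the curves needed for Theorem \ref{main}.

\section{Filtrations on free pro-$p$ groups}

Subgroups and ideals are closed, and generation is topological. We write $\Phi$ for the Frattini subgroup.

\subsection{Hilbert series}
Our filtered $\F_p$-vector spaces $E$ are complete, with degrees in $\mathbb R_{\geq0}$ and with all $E/E_{\geq d}$ finite. For $0<t<1$, put
\[
E(t):=\sum_d\dim(\gr^dE)\,t^d\in[0,\infty].
\]
The same notation is used for graded spaces. Subquotients carry the induced filtration, so that $E(t)$ is additive. Comparing the dimensions of the spaces $E/E_{\geq d}$ gives
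\begin{equation}\label{span}
E(t)\leq\sum_j t^{e_j}\quad\text{if $E$ is spanned by vectors $v_j$ with $\deg v_j\geq e_j$.}
\end{equation}
For a positively graded space $Z$, let $\Sym Z$ be its symmetric algebra modulo the $p$-th powers of the elements of $Z$. Then
\[
(\Sym Z)(t)=\prod_d\bigl(1+t^d+\dots+t^{(p-1)d}\bigr)^{\dim Z_d},
\]
which is finite exactly when $Z(t)$ is.

Let $\Pi$ be the free pro-$p$ group on $x_1,\dots,x_m$, with $m\geq2$. Giving $x_i-1$ a real degree $d_i>0$ filters $\Lambda:=\F_p[[\Pi]]$. We filter $\Pi$ by $\deg x:=\deg(x-1)$. Let $V$ be the graded space spanned by the leading terms of the $x_i-1$. Then $L:=\gr\Pi$ is the free restricted Lie algebra on $V$, and $\gr\Lambda$ is its restricted enveloping algebra $u(L)$, the tensor algebra of $V$. Thus $\Lambda(t)=1/(1-V(t))$ for $t<t_0$, where $t_0$ is defined by
\[
V(t_0)=1.
\]
We use the following facts from the theory of Jennings, Lazard and Quillen \cite{Laz,Qui,EJ}. For a subgroup $H\subset\Pi$,
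\begin{equation}\label{jennings}
\gr\F_p[[H]]=u(\gr H),\qquad \gr\F_p[[\Pi/H]]=u(L)\otimes_{u(\gr H)}\F_p.
\end{equation}
By the Poincaré--Birkhoff--Witt theorem, these spaces have the Hilbert series of $\Sym(\gr H)$ and $\Sym(L/\gr H)$. A graded restricted subalgebra of $L$ is free, and a graded one-sided ideal of a tensor algebra is a free module.

For $\gamma\in\Aut(\Pi)$, put $\deg\gamma:=\min_i\bigl(\deg(\gamma(x_i)-x_i)-d_i\bigr)$. If this is positive, then $\gamma-1$ raises degrees in $\Lambda$ by at least $\deg\gamma$, and its leading term is a derivation of $L$. For a subgroup $\Gamma\subset\Aut(\Pi)$, these leading terms span a restricted Lie algebra $\gr\Gamma$.

The \emph{standard} filtration is the one with all $d_i=1$, for which $t_0=1/m$. In that case, $\Pi_n$ and $\Gamma_n$ denote the subgroups of elements of degree $\geq n$. We filter $\G:=\Pi\rtimes\Gamma$ by the open normal subgroups $\G_n:=\Pi_n\rtimes\Gamma_n$, $n\geq1$. The group $\G_n/\G_{n+1}$ is killed by $p$ and central in $\G_1/\G_{n+1}$.

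\begin{definition}
A subgroup $H$ of $\Pi$, of $\Aut(\Pi)$, or of $\G$ is \emph{subcritical} if $(\gr H)(t)<\infty$ for some $t>t_0$.
\end{definition}

This property can be checked on an open subgroup of $H$.

\subsection{Automorphisms preserving a boundary loop}

\begin{proposition}\label{boundary}
Suppose that $V$ has a homogeneous basis $A_1,B_1,\dots,A_g,B_g$ with $\deg A_i+\deg B_i=2$, and that $c\in\Pi$ has leading term $\omega=\sum_i[A_i,B_i]$. Let $\Gamma\subset\Aut(\Pi)$ be a finitely generated subgroup whose elements have positive degree and send $c$ to a power of $c$. Then $\Gamma$ is subcritical.
\end{proposition}

\begin{proof}
Recall that $L$ has a basis formed by a basis of the ordinary free Lie algebra and its $p^r$-th powers, $r\geq1$. Put $l_e=\dim L_e$, and let $l'_e$ count these powers in degree $e$. Then $\sum_e l'_et_0^e\leq\sum_{r\geq1}L(t_0^{p^r})<\infty$.

Let $\delta$ be the leading term of $\gamma\in\Gamma$. If $\gamma(c)\neq c$, the leading term of $\gamma(c)-c$ is a multiple of some $\omega^{p^r}$ with $r\geq1$. Since $\delta(\omega)\in[L,L]$, we get $\delta(\omega)=0$.

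The derivations of degree $d>0$ form a space of dimension $\sum_vl_{d+\deg v}$, where $v$ runs over the basis of $V$. Evaluation at $\omega$ maps this space onto $[V,L]_{d+2}=[L,L]_{d+2}$. Hence
\[
\dim\gr^d\Gamma\leq\sum_v l_{d+\deg v}-l_{d+2}+l'_{d+2}.
\]
Multiply by $t_0^{d+2}$ and sum over $0<d\leq D$. As $\sum_vt_0^{2-\deg v}=V(t_0)=1$, the first term contributes at most $\sum_{e\leq D+2}l_et_0^e$. So the sum telescopes, and
\[
t_0^2\,(\gr\Gamma)(t_0)\leq\sum_{e\leq2}l_et_0^e+\sum_el'_et_0^e<\infty.
\]

Choose $D$ such that the open subgroup $\Gamma'$ of elements of degree $\geq D$ satisfies $(\gr\Gamma')(t_0)<1$. Lifts of a homogeneous basis of $\gr\Gamma'$ generate $\Gamma'$. Since $\Gamma'$ is a finitely generated pro-$p$ group, finitely many of them, $\gamma_1,\dots,\gamma_s$, suffice. The finite sum $w(t)=\sum_jt^{\deg\gamma_j}$ is then less than $1$ for some $t>t_0$. The image of $\F_p[[\Gamma']]$ in the filtered algebra of endomorphisms of $\Lambda$ is spanned by the monomials in the $\gamma_j-1$. By \eqref{span}, $(\gr\Gamma')(t)\leq1/(1-w(t))$.
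\end{proof}

\section{A Golod--Shafarevich criterion for coinvariants}

In this section, the filtration is the standard one.

\begin{theorem}\label{coinvariants}
Let $\Gamma\subset\Aut(\Pi)$ be a subgroup, and let $1/m<t<1$ satisfy $(\gr\Gamma)(t)<\infty$. There is an open characteristic subgroup $N\subset\Pi$ with the following property. For every sequence $(y_j)$ in $N$ with $\sum_jt^{\deg y_j}\leq1$, the quotient of $N$ by the relations
\[
\gamma(x)=x\quad(x\in N,\ \gamma\in\Gamma),\qquad y_j=1\quad(j\geq1)
\]
is infinite.
\end{theorem}

The group $\Gamma$ need not be pro-$p$. To deal with a large finite quotient $\Gamma/\Gamma_n$, we arrange that the relevant modules are almost projective over it.

\subsection{An Euler characteristic}
Put $\g=\gr\Gamma$ and $\overline\Gamma=\Gamma/\Gamma_1$. The subgroups $\Gamma_n$ define a filtration of $\F_p[[\Gamma]]$ with graded Hopf algebra
\[
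\h=u(\g)\rtimes\overline\Gamma.
\]
By hypothesis, $\kappa:=\h(t)$ is finite, and $w_n:=\g_{\geq n}(t)$ tends to $0$. The Hopf algebra $\h_n:=u(\g/\g_{\geq n})\rtimes\overline\Gamma$ is finite-dimensional. So its projective modules are injective, and they remain projective after tensoring with any $\h_n$-module.

A \emph{module} will be a finite-dimensional graded $\h$-module $W$, and its \emph{weight} is $W(t)$. Simple modules are simple $\overline\Gamma$-modules placed in one degree. A module is \emph{$n$-projective} if it is a projective $\h_n$-module. An indecomposable $n$-projective module $W$ has a simple top, say in degree $d$. It is a summand of a shift of $\h_n$, so that
\begin{equation}\label{top}
t^d\leq W(t)\leq\kappa t^d.
\end{equation}
Define
\[
\chi(W):=\Tor_0^\h(\F_p,W)(t)-\Tor_1^\h(\F_p,W)(t).
\]

\begin{lemma}\label{euler}
\begin{enumerate}
\item We have $\Tor_1^\h(\F_p,W)(t)\leq\kappa W(t)$. If $W$ is $n$-projective, $\kappa$ can be replaced by $w_n$.
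\item For a submodule $W'\subset W$, we have $\chi(W)\geq\chi(W')+\chi(W/W')$.
\item For a finite filtered $\F_p[[\Gamma]]$-module $E$, the coinvariants satisfy $E_\Gamma(t)\geq\chi(\gr E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound reduces to simple modules, which are quotients of shifts of $\h$. The second follows from \eqref{top}, because $\Tor_1^\h(\F_p,\h_n)$ is a quotient of $\g_{\geq n}$. The long exact sequence gives (2).

For (3), lift a graded free resolution of $\gr E$ to a filtered free resolution of $E$, and take coinvariants. The resulting spectral sequence starts from $\Tor^\h_*(\F_p,\gr E)$ and yields $\gr(E_\Gamma)$ in homological degree $0$. A class of degree $d$ in $\Tor_1$ cancels at most one class in $\Tor_0$, and that class has degree greater than $d$. Since $t<1$, the inequality follows.
\end{proof}

\subsection{Projective factors of the free Lie algebra}
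Write $L_{[i,j)}=L_{\geq i}/L_{\geq j}$. Let $Y_k$ be the module of generators of the free restricted Lie algebra $L_{\geq k}$. Thus $Y_k=\mathfrak a/\mathfrak a^2$, where $\mathfrak a$ is the augmentation ideal of $u(L_{\geq k})$. This module is finite-dimensional and surjects onto $L_{[k,2k)}$.

\begin{lemma}\label{projectives}
Let $n\geq1$ and $A>0$. There are arbitrarily large $i$ with the following property. For every simple $\overline\Gamma$-module $S$, some chain of submodules of $L_{[i,2i)}$ has, among its factors, indecomposable $n$-projective modules with top $S$ of total weight at least $A$.
\end{lemma}

\begin{proof}
Since $\dim L_k\sim m^k/k$, we can fix $k\geq n+2$ with $L_k(t)>1$. Consider the $\h_n$-modules
\[
T_1=L_{[k,k+n)},\qquad T_2=L_{[k+1,k+n+1)}.
\]
Suppose that $\delta\in\g$ is homogeneous of degree less than $n$ and kills both. Then it kills $L_k$ and $L_{k+1}$, so $[\delta x,L_k]=0$ for every $x\in V$. The centralizer of $L_k$ in $L$ is zero, hence $\delta=0$. The same argument, applied to $\gamma x-x$, shows that $\overline\Gamma$ acts faithfully on $T_1\oplus T_2$.

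So $T_1\oplus T_2$ is a faithful representation of the finite group scheme with group algebra $\h_n$, and its matrix coefficients generate the dual algebra of $\h_n$. Therefore, for some $J$, the $\h_n$-module $\bigoplus_{a+b\leq J}T_1^{\otimes a}\otimes T_2^{\otimes b}$ is faithful. A sum of copies of it contains a free module, and this remains true after tensoring with a simple module $S'$. Consequently, for all $S$ and $S'$, some $T_1^{\otimes a}\otimes T_2^{\otimes b}\otimes S'$ with $a+b\leq J$ has an indecomposable $n$-projective summand with top $S$.

Put $T=L_{[k,k+n+1)}$ and $Y'=\ker(Y_k\to T)\neq0$. The projection
\[
\mathfrak a^{j+1}/\mathfrak a^{j+2}=Y_k^{\otimes(j+1)}\longrightarrow T^{\otimes j}\otimes Y_k
\]
sends $[v_1,[\dots,[v_j,y]]]$ to $\bar v_1\otimes\dots\otimes\bar v_j\otimes y$ when $y\in Y'$. Hence $T^{\otimes j}\otimes Y'$ is a subquotient of $L$ for every $j$.

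Fix a simple submodule $S_0\subset Y'$, of degree $e$. The module $W_j=L_k^{\otimes j}\otimes S_0$ lies in degree $i=jk+e$, and its weight tends to infinity with $j$. So some simple $S'$ occurs in it with a multiplicity $\mu_j$ such that $\mu_jt^i\to\infty$. Given $S$, choose $a,b$ as above. The module $T_1^{\otimes a}\otimes T_2^{\otimes b}\otimes W_j$ is a subquotient of $L$, with degrees between $i$ and $i+J(k+n)$. For large $j$, it is thus a subquotient of $L_{[i,2i)}$. It has $\mu_j$ factors of the required kind, each of weight at least $t^{i+J(k+n)}$.
\end{proof}

\subsection{Proof of Theorem \ref{coinvariants}}
\emph{Step 1: the choice of $N$.} Apply Lemma \ref{projectives} with $n=1$ and $A=4\kappa^2$. By \eqref{top}, we obtain $k$ such that $Y:=Y_k$ has the following property: for each simple $\overline\Gamma$-module $S$, the degrees $e$ of the composition factors of $Y$ isomorphic to $S$ satisfy $\sum t^e\geq4\kappa$. Next, fix $n$ with $w_nY(t)\leq1$.

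Let $W$ be indecomposable and $n$-projective, with top in degree $d$. A composition series of $Y$ gives a chain in $Y\otimes W$ with $n$-projective factors. Each factor of $Y$ of degree $e$ that is dual to the top of $W$ contributes at least $t^{e+d}$ to $\Tor_0$. By Lemma \ref{euler} and \eqref{top},
\[
\chi(Y\otimes W)\geq4\kappa t^d-w_nY(t)W(t)\geq3W(t).
\]

For any module $W\neq0$, let $\nu(W)$ be the smallest proportion of $W(t)$ carried by the factors that are not $n$-projective, among all chains of submodules. Since $\chi(Y\otimes W)\geq-\kappa Y(t)W(t)$ always holds, there is $\eta>0$ such that
\begin{equation}\label{gain}
\nu(W)\leq\eta\quad\Longrightarrow\quad\chi(Y\otimes W)\geq2W(t).
\end{equation}
The tensor product of an $n$-projective module with any module has a chain with $n$-projective factors. Hence $\nu(W\otimes W')\leq\nu(W)\nu(W')$.

If $Z$ is indecomposable, $n$-projective and positively graded, then $Z$ is a summand of $\Sym Z$, and $(\Sym Z)(t)\leq\exp(\kappa/(1-t))$. Thus
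\[
\nu(\Sym Z)\leq1-e^{-\kappa/(1-t)}Z(t).
\]
By Lemma \ref{projectives}, we can therefore find $i\geq k$ and a chain in $L_{[i,2i)}$ whose factors $Z$ satisfy $\prod_Z\nu(\Sym Z)\leq\eta$. We take $N:=\Pi_{2i}$.

\emph{Step 2: a lower bound.} Let $K\subset N$ be the normal subgroup defined by the relations of the theorem. It is $\Gamma$-stable. Suppose that $N/K$ is finite. Let $I$ be the augmentation ideal of $\Lambda_k:=\F_p[[\Pi_k]]$, and put
\[
M:=\F_p[\Pi_k/K],\qquad E:=I\otimes_{\Lambda_k}M.
\]
The ideal $\mathfrak a=\gr I$ is a free right $u(L_{\geq k})$-module. Lifting a homogeneous basis shows that $\gr E=\mathfrak a\otimes_{u(L_{\geq k})}\gr M$.

Form a chain of $\h$-stable restricted subalgebras
\[
L_{\geq k}=\n_0\supset\n_1\supset\dots\supset\n_r=\gr K
\]
as follows. Go down to $L_{\geq i}$ one degree at a time, then to $L_{\geq2i}$ along the chain of Step 1, and then use the subalgebras $\gr K+L_{\geq e}$ for $e\geq2i$. Each $\n_{j+1}$ is an ideal of $\n_j$, and $Z_j=\n_j/\n_{j+1}$ has zero bracket and zero $p$-map.

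We claim that $u(\n_j)\otimes_{u(\n_r)}\F_p$ has a chain, stable under $\h$ and $\n_j$, whose factors are killed by $\n_j$ and have direct sum $\bigotimes_{j'\geq j}\Sym Z_{j'}$. This follows by descending induction. Indeed, if $\n_{j+1}$ kills a factor $W'$, then $u(\n_j)\otimes_{u(\n_{j+1})}W'=\Sym Z_j\otimes W'$, and we filter $\Sym Z_j$ by polynomial degree.

For $j=0$, we obtain a chain in $\gr M$. Its factors have direct sum $W=\bigotimes_j\Sym Z_j$, and $\nu(W)\leq\eta$. Tensoring with $\mathfrak a$ gives a chain in $\gr E$ whose factors have direct sum $Y\otimes W$. By Lemma \ref{euler} and \eqref{gain},
\begin{equation}\label{lower}
E_\Gamma(t)\geq2M(t).
\end{equation}

\emph{Step 3: an upper bound.} Let $I_K$ be the augmentation ideal of $K$, so that $E=I/II_K$. The map $y\mapsto y-1$ is a homomorphism $K\to E$. Its cokernel is $I/\Lambda_kI_K$, of weight $M(t)-1$.

The group $K$ is generated by the elements $x^{-1}\gamma(x)$ and $x^{-1}y_jx$, with $x\in N$ and $\gamma\in\Gamma$. The image of $x^{-1}\gamma(x)$ in $E$ is $(\gamma-1)(x-1)$, which vanishes in $E_\Gamma$. The image of $x^{-1}y_jx$ is $(y_j-1)\otimes x$. By \eqref{span}, the image of $\sum_j(y_j-1)\otimes M$ in $E_\Gamma$ has weight at most $\sum_jt^{\deg y_j}M(t)\leq M(t)$. Hence $E_\Gamma(t)\leq2M(t)-1$, contradicting \eqref{lower}.\qed

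\section{Local monodromy on a Mumford curve}

Let $C$, $P$ and $p$ be as in Theorem \ref{criterion}, and put $U=C\setminus\{P\}$. The maximal pro-$p$ quotient $\Pi$ of $\pie(U_{\overline\Q})$ is free of rank $2g$. A generator $c$ of the inertia group at $P$ is a product of $g$ commutators of the elements of a basis.

A nonzero rational tangent vector at $P$ defines a section of $\pie(U)\to G_\Q$ normalizing this inertia group \cite[\S15]{Del}. Let $\Gamma$ be the image of the resulting action $G_\Q\to\Aut(\Pi)$. Its elements send $c$ to powers of $c$, and we have a surjection
\[
\rho:\pie(U)\twoheadrightarrow\G=\Pi\rtimes\Gamma.
\]
We use Berkovich spaces. For an affinoid $\mathcal V$ over $C_{\Q_p}^{\rm an}$, put $\mathcal V^\circ=U\times_C\Spec\mathcal O(\mathcal V)$.

\begin{theorem}\label{local}
The space $C^{\rm an}_{\Q_p}$ has a finite cover by connected affinoid domains $\mathcal V$ such that the image of $\pie(\mathcal V^\circ)$ in $\G$ is subcritical for the standard filtration.
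\end{theorem}

\subsection{Schottky uniformization}
Over a finite extension $k$ of $\Q_p$, we have $C_k^{\rm an}=\Omega/\Sigma$, where $\Omega$ is open in the projective line and $\Sigma$ is a Schottky group of rank $g$ \cite[Ch.~5]{FvdP}. We enlarge $k$ so that $\mu_p\subset k$ and $G_k$ acts trivially on $\Pi/\Phi(\Pi)$. The image $\Delta\subset\Gamma$ of $G_k$ is then a finitely generated pro-$p$ group.

The finite quotients of $\Sigma$ give geometrically connected étale covers of $C_k$ in which $P$ splits completely. We obtain a $\Delta$-invariant surjection $\Pi\to F_g$ onto a free pro-$p$ group of rank $g$, whose kernel $R$ contains $c$. Choose a basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $\Pi$ such that the $a_i$ lie in $R$ and the $b_i$ map to a basis of $F_g$. Then $R/\Phi(R)$ is a free $\F_p[[F_g]]$-module on the $a_i$.

Write the class of $c$ in this module as $\sum_i\lambda_ia_i$. The linear part of $c-1$ is zero, and its quadratic part is nondegenerate. So the $\lambda_i$ lie in the augmentation ideal of $\F_p[[F_g]]$ and have independent linear parts. Hence they form a basis of this ideal as a right module.

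\begin{lemma}\label{trivial}
The group $\Delta$ acts trivially on $R/\Phi(R)$.
\end{lemma}

\begin{proof}
An element $\gamma\in\Delta$ acts $\F_p[[F_g]]$-linearly, say by $\gamma(a_i)=\sum_j\mu_{ij}a_j$. It fixes the class of $c$, because $\mu_p\subset k$. Thus $\sum_i\lambda_i\mu_{ij}=\lambda_j$, and $(\mu_{ij})$ is the identity matrix.
\end{proof}

After enlarging $k$ again, $\Sigma$ has a fundamental domain $B(0)$, where
\[
B(\epsilon)=\{|z|\leq r_0p^\epsilon,\quad |z-z_j|\geq r_jp^{-\epsilon}\ \ (1\leq j<2g)\}.
\]
Here $z_j\in k$ and $r_j\in p^\Q$, and the $2g$ closed discs corresponding to the holes are disjoint. Fix a small rational $\epsilon>0$ such that $B(2\epsilon)\subset\Omega$. Put
\[
B_n=B\bigl(\epsilon+\epsilon/(n+1)\bigr)\quad(n\geq0),\qquad B_\infty=B(\epsilon).
\]
Let $Q_n$ be the image of $\pie(B_n^\circ)$ in $\G$, using a base point of $B_\infty^\circ$. As $B_0$ lies in $\Omega$,
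\[
Q_\infty\subset\dots\subset Q_1\subset Q_0\subset R\rtimes\Delta.
\]

\subsection{Polynomial generation}

\begin{lemma}\label{kummer}
The image of $Q_{n+1}$ in $Q_n/\Phi(Q_n)$ has dimension $O((n+1)^2)$.
\end{lemma}

\begin{proof}
By duality, it suffices to bound the rank of $H^1(B_n^\circ,\mu_p)\to H^1(B_{n+1}^\circ,\mu_p)$. We use the description of functions on such domains in \cite[Ch.~2]{FvdP}. The ring of $B_n^\circ$ is principal, so the first group consists of its units modulo $p$-th powers. A unit is a product of three factors: an element of $k^\times$; a product of powers of the $z-z'$, where $z'$ is some $z_j$ or one of the finitely many points of $B_0$ above $P$; and a function $1+f$ with $|f|<1$ on $B_n$. The first two factors contribute a bounded dimension.

Put $u_0=z$ and $u_j=1/(z-z_j)$. In the Mittag-Leffler expansion
\[
f=f_0+\sum_j\sum_{e\geq1}f_{j,e}u_j^e,
\]
each term has norm less than $1$ on $B_n$. Restriction to $B_{n+1}$ multiplies the norm of $u_j^e$ by $p^{-e\epsilon/((n+1)(n+2))}$. A function within $p^{-3}$ of $1$ is a $p$-th power. Hence the class of $1+f$ on $B_{n+1}$ depends on only $O((n+1)^2)$ coefficients. Each of them ranges over a fractional ideal of $k$, and matters only modulo $p^3$ times that ideal. This leaves $p^{O((n+1)^2)}$ classes.
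\end{proof}

\begin{lemma}\label{generators}
There are finite sets $\Xi_n\subset R\cap\Pi_n$, for $n\geq1$, with $|\Xi_n|=O(n^2)$, such that the subgroup $H$ generated by their $\Delta$-orbits has finite image in $R/\Phi(R)$ and satisfies $Q_\infty\subset H\rtimes\Delta$.
\end{lemma}

\begin{proof}
We construct subgroups $T_n\subset Q_1$ with $Q_{n+1}\subset T_n\G_{n+1}$, starting from $T_0=1$. Suppose that $Q_n\subset T_{n-1}\G_n$. Since $\G_n/\G_{n+1}$ is central in $\G_1/\G_{n+1}$ and killed by $p$, we have $\Phi(Q_n)\subset T_{n-1}\G_{n+1}$.

By Lemma \ref{kummer}, $Q_{n+1}$ lies in the group generated by $\Phi(Q_n)$ and $O(n^2)$ elements of $Q_n$. Multiply these by elements of $T_{n-1}$ to bring them into $Q_1\cap\G_n$. Let $T_n$ be generated by $T_{n-1}$ and the resulting elements, and let $\Xi_n$ be the set of their components in $\Pi$. Then $Q_{n+1}\subset T_n\G_{n+1}$ and $T_n\subset H\rtimes\Delta$. Letting $n\to\infty$ gives $Q_\infty\subset H\rtimes\Delta$.

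By Lemma \ref{trivial}, the first component defines a homomorphism $R\rtimes\Delta\to R/\Phi(R)$. It kills $\Phi(Q_0)$, so the image of $Q_1$ is finite by Lemma \ref{kummer}. This image contains that of $H$.
\end{proof}

\subsection{Deforming the filtration}

\begin{proposition}\label{small}
The subgroup $H$ is subcritical for the standard filtration.
\end{proposition}

\begin{proof}
For $0<\theta\leq1$, filter $\Pi$ by
\[
\deg a_i=2-\theta,\qquad\deg b_i=\theta.
\]
The standard filtration is the case $\theta=1$, and $V(t)=g(t^\theta+t^{2-\theta})$. Elements of $R$ have degree at least $2-\theta$, and elements of $\Phi(R)$ have degree at least $4-2\theta$. By Lemma \ref{trivial}, elements of $\Delta$ have degree at least $2-2\theta$. Their degrees are also positive for $\theta=1$. By the description of the $\lambda_i$, the leading term of $c$ has the form required in Proposition \ref{boundary}. Hence $\Delta$ is subcritical for every $\theta$.

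\emph{Step 1: a dichotomy.} Let $I\subset\Lambda$ be the augmentation ideal, and let $J$ be the left ideal generated by $H-1$. Put
\[
h_\theta(t)=(J/IJ)(t),\qquad M_\theta(t)=\F_p[[\Pi/H]](t).
\]
The ideal $\gr J$ is free, and lifting a homogeneous basis shows that $J(t)=\Lambda(t)h_\theta(t)$. With \eqref{jennings}, we obtain the identities of series
\begin{equation}\label{series}
M_\theta(t)=\frac{1-h_\theta(t)}{1-V(t)},\qquad\F_p[[H]](t)=\frac1{1-h_\theta(t)}.
\end{equation}
The $\F_p[[\Delta]]$-module $J/IJ$ is generated by the $x-1$ with $x\in\Xi_n$, $n\geq1$, and such an element has degree at least $n\theta$. By \eqref{span},
\[
h_\theta(t)\leq(\Sym\gr\Delta)(t)\sum_n|\Xi_n|t^{n\theta}.
\]
So $h_\theta$ converges beyond $t_0=t_0(\theta)$. As $M_\theta$ is positive and finite below $t_0$, we have $h_\theta(t_0)\leq1$. There are two cases.
\begin{enumerate}
\item[(i)] If $h_\theta(t_0)<1$, then $\F_p[[H]](t)$ converges beyond $t_0$, that is, $H$ is subcritical.
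\item[(ii)] If $h_\theta(t_0)=1$, the first fraction in \eqref{series} is analytic on the open interval of convergence of $h_\theta$. By Landau's theorem, a Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence. So $M_\theta$ converges on that whole interval, and is given there by \eqref{series}.
\end{enumerate}
The product of $\F_p[[H]](t)$ and $M_\theta(t)$ diverges at $t_0$, so the two conclusions exclude each other.

If $\theta'$ is close to $\theta$, the two degrees of any element of $\Lambda$ differ by a factor uniformly close to $1$. Hence both radii of convergence depend continuously on $\theta$, as does $t_0$. Each case therefore holds on an open subset of $(0,1]$. By connectedness, it suffices to exclude (ii) for small $\theta$.

\emph{Step 2: the limit $\theta\to0$.} Let $\gamma_1,\dots,\gamma_s$ generate $\Delta$, and let $\theta\leq1/2$, so that $\deg\gamma_j\geq1$. The monomials in the $\gamma_j-1$ span $\F_p[[\Delta]]$. This gives
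\[
h_\theta(t)\leq2\sum_n|\Xi_n|t^{n\theta}\qquad(t\leq1/(2s)).
\]
Fix $t=1/(4s)$. Then $h_\theta(t)=O(\theta^{-3})$, whereas $V(t)-1$ tends to $g(1+t^2)-1>0$. In case (ii), we would get
\begin{equation}\label{poly}
M_\theta(t)=O(\theta^{-3}).
\end{equation}

Let $r$ be the dimension of the image of $H$ in $R/\Phi(R)$. Let $\alpha_i,\beta_i\in V$ be the leading terms of $a_i,b_i$. The elements $\operatorname{ad}(\beta_1)^j\alpha_1$, for $0\leq j\leq1/\theta$, have degree at most $3$. They are independent modulo $\gr\Phi(R)$, because every monomial occurring in $\gr\Phi(R)$ contains at least two letters $\alpha_i$. Moreover, $\gr H$ lies in $\gr(H\Phi(R))$, which contains $\gr\Phi(R)$ with codimension $r$. Hence
\[
M_\theta(t)=\Sym(L/\gr H)(t)\geq(1+t^3)^{1/\theta-r}.
\]
This contradicts \eqref{poly} for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Both $H$ and $\Delta$ are subcritical, hence so is $Q_\infty\subset H\rtimes\Delta$. The interior of $B_\infty$ maps onto $C_k^{\rm an}$ by a local isomorphism. So each point of $C^{\rm an}_{\Q_p}$ has a connected affinoid neighborhood $\mathcal V$ such that some component of $\mathcal V_k$ lifts to $B_\infty$. An open subgroup of $\pie(\mathcal V^\circ)$ then maps into a conjugate of $Q_\infty$. We conclude by compactness.
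\end{proof}

\section{Extending the covers over $\Spec\Z$}

We now prove Theorem \ref{criterion}, keeping the notation $U,\Pi,\Gamma,\rho$.

\subsection{The infinite quotient}
Let $S$ consist of $p$ and the bad primes of $C$. Let $\mathcal C$ be the smooth proper model of $C$ over $\Z[1/S]$, and let $\mathcal U$ be the complement of the section extending $P$. Choose the tangent vector at $P$ to generate the tangent line over $\Z[1/S]$. By specialization for the tame fundamental group \cite[Exp.~XIII]{SGA1}, $\rho$ factors through $\pie(\mathcal U)$, and $G_\Q\to\Gamma$ is unramified outside $S$.

Thus $\Gamma_1$ is the Galois group of a pro-$p$ extension of a number field, unramified outside finitely many places. It is finitely generated by Hermite's theorem, and $\Gamma$ is subcritical by Proposition \ref{boundary}.

Let $D_1,\dots,D_r\subset\G$ be the subcritical groups given by Theorem \ref{local}, and let $D_0=\langle c\rangle$. Fix $1/(2g)<t<1$ at which the series of $\gr\Gamma$ and of all the $\gr D_i$ converge. Let $N$ be given by Theorem \ref{coinvariants}, and let $C_1\to C$ be the cover corresponding to $N\rtimes\Gamma$. We choose two families of relations.

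(a) The intersections of $N\rtimes\Gamma$ with the conjugates of the $D_i$ form finitely many conjugacy classes in $N\rtimes\Gamma$. For a representative $D$ of each class, lift a homogeneous basis of $\gr D$ to elements $(y,\gamma)\in D$. We take all the components $y\in N$.

(b) For $\ell\in S\setminus\{p\}$, choose a regular proper model $\mathcal B_\ell$ of $C_1$ over $\Z_{(\ell)}$ in which the reduced special fiber and the closure of the preimage of $P$ together form a strict normal crossings divisor. For each vertical component, choose an element of its inertia group that generates the maximal pro-$p$ quotient, and let $(y,\gamma)$ be its image in $N\rtimes\Gamma$. We take the elements $y^{p^e}$, $e\geq0$.

The sum of $t^{\deg y}$ over all the elements taken is finite. After discarding finitely many of them, it is at most $1$. Theorem \ref{coinvariants} gives a surjection
\[
\varphi:N\rtimes\Gamma\twoheadrightarrow G
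\]
onto an infinite pro-$p$ group, which kills $\Gamma$ and all the remaining elements.

Each group $D$ in (a) has finite image in $G$, since $\varphi$ kills $D\cap\G_d$ for large $d$. The inertia groups in (b) also have finite image.

Let $x$ be a geometric point of the special fiber of $\mathcal B_\ell$. Let $J_x\subset G$ be the image of the fundamental group of the strict localization at $x$, with the divisor removed. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, $J_x$ is abelian and generated by the inertia groups of the components through $x$. As in \cite[\S6]{Che}, the groups $J_x$ are therefore finite, and they form finitely many conjugacy classes.

We can thus choose an open normal subgroup $G'\subset G$ that meets all the groups $\varphi(D)$ and $J_x$ trivially.

\subsection{The surface}
We have $\varphi^{-1}(G')=N'\rtimes\Gamma$ with $N'$ open in $\Pi$. This subgroup defines a geometrically connected cover $X_\Q\to C$ of $p$-power degree, étale outside $P$. It contains the image of the tangential section, so $X_\Q$ has a rational point above $P$.

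The cover extends to a finite étale cover of $\mathcal U$. By the relative form of Abhyankar's lemma, the normalization of $\mathcal C$ in $X_\Q$ is smooth over $\Z[1/S]$. Hence the minimal regular proper model $X$ of $X_\Q$ over $\Z$ is smooth over $\Z[1/S]$, and it has a section.

The surjection $N'\rtimes\Gamma\to G'$ defines a Galois extension of the function field $\Q(X)$ with group $G'$. Let $v$ be a prime divisor of $X$. We check that its inertia group in $G'$ is trivial.
\begin{enumerate}
\item If $v$ is horizontal, its inertia group is trivial or lies in $\varphi(D)$, with $D$ coming from a conjugate of $D_0$.
\item If $v$ lies above $\ell\notin S$, its center on $\mathcal C$ belongs to $\mathcal U$, so its inertia group is trivial.
\item If $v$ lies above $\ell\in S\setminus\{p\}$, its inertia group lies in a conjugate of $J_x$, where $x$ is above the center of $v$ on $\mathcal B_\ell$.
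\item If $v$ lies above $p$, the completion $\Q(X)_v$ defines a point of $C^{\rm an}_{\Q_p}$. This point belongs to one of the affinoids $\mathcal V$ of Theorem \ref{local}. Then $\Spec\Q(X)_v\to U$ factors through $\mathcal V^\circ$, so the whole decomposition group of $v$ lies in some $\varphi(D)$.
\end{enumerate}
In each case, the inertia group is trivial by the choice of $G'$. Since $X$ is regular, purity of the branch locus gives a surjection $\pie(X)\twoheadrightarrow G'$. As $G'$ is infinite, Theorem \ref{criterion} is proved.\qed

\section{Curves with one bad prime}

Theorem \ref{main} follows from Theorem \ref{criterion} and the next proposition.

\begin{proposition}
For every prime $p\neq3,7$, there is a smooth, projective, geometrically connected curve of positive genus over $\Q$, with a rational point, which has good reduction outside $p$ and is totally degenerate at $p$.
\end{proposition}

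\subsection{Modular curves}
Suppose that $p=11$ or $p\geq17$. The curve $X_0(p)$ has positive genus, rational cusps, and good reduction outside $p$. It has a semistable model whose fiber at $p$ is a union of two projective lines \cite{DR}. This proves the proposition for these primes.

\subsection{Shimura curves}
For $p=2,5,13$, put $q=32,25,13$ respectively. The field $F=\Q(\zeta_q)^+$ is cyclic over $\Q$, of even degree $n=8,10,6$ and of discriminant $d_F=2^{31},5^{17},13^5$. It has a single prime $\mathfrak p$ above $p$, which ramifies in $\Q(\zeta_q)$. The field $\Q(\zeta_q)$ has class number one \cite[Thm.~11.1]{Was}, so $F$ has narrow class number one.

Let $\mathbb D$ be the quaternion algebra over $F$ ramified exactly at $\mathfrak p$ and at all real places but one. Let $Y/F$ be the canonical model of the Shimura curve attached to a maximal order of $\mathbb D$. It is projective and geometrically connected. It has good reduction away from $\mathfrak p$ \cite{Car}, and it is totally degenerate at $\mathfrak p$ by \v Cerednik's uniformization \cite{Cer,Var}. (Both properties pass from small level to $Y$ by taking a finite quotient.)

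Put $e=16,25,13$ respectively. The elliptic points of order $e$ correspond to optimal embeddings of $\Z[\zeta_q]$. By Eichler's formula (see \cite[\S3]{Dem}), their number is the class number of $\Q(\zeta_q)$ times the local embedding number at $\mathfrak p$. Both factors equal $1$. Orders of elliptic points are ramification indices in the congruence tower, which is defined over $F$. So the unique elliptic point $P$ of order $e$ is $F$-rational.

The genus $g$ of $Y$ is positive. For $p=13$, the prime $\mathfrak p$ splits in $F(\sqrt{-1})$ and $F(\sqrt{-3})$. Hence $P$ is the only elliptic point, which is impossible for a cocompact Fuchsian group of genus zero. For $p=2,5$, we use Shimizu's area formula and the Selberg--Zograf bound \cite[\S1]{Voi}:
\[
\frac{4\,d_F^{3/2}\zeta_F(2)(p-1)}{(2\pi)^{2n}}<\frac{64}3(g+1).
\]
The left side exceeds $64$ in both cases.

\subsection{Descent to $\Q$}
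By the theorem of Doi and Naganuma \cite{DN}, a Galois conjugate of the system of canonical models attached to $\mathbb D$ is the system attached to the quaternion algebra with the conjugate ramification data. Since $\mathfrak p$ is Galois-stable, each conjugate of $Y$ under $\Gal(F/\Q)$ is isomorphic to $Y$ over $F$, compatibly with the orders of the elliptic points.

Let $\mathcal A$ be the group of automorphisms of the $\Q$-scheme $Y$ that fix $P$. By the above, $\mathcal A\to\Gal(F/\Q)$ is surjective. Its kernel is finite and acts faithfully on the tangent line at $P$. As $F$ is real, this kernel has order at most $2$. A generator of $\Gal(F/\Q)$ therefore lifts to an element of $\mathcal A$ of order dividing $2n$.

Let $F'=\Q(\zeta_{64})^+$ if $p=2$, and $F'=\Q(\zeta_q)$ otherwise. This field contains $F$, is cyclic of degree $2n$ over $\Q$, and is unramified at the primes $\ell\neq p$. The restriction $\Gal(F'/\Q)\to\Gal(F/\Q)$ lifts to a homomorphism into $\mathcal A$. Such a lift is a descent datum on $(Y_{F'},P)$. We obtain a curve $C/\Q$ with a rational point such that $C_{F'}\simeq Y_{F'}$.

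The curve $C$ is totally degenerate at $p$. It has good reduction at every $\ell\neq p$, because the minimal regular model commutes with unramified base change. This proves the proposition, and with it Theorem \ref{main}.\qed

\end{document}
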